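\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

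\title{Derived Autoequivalences of Hyperelliptic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the group of derived autoequivalences of a free quotient $A/G$ of an abelian variety, in any dimension and characteristic, when a certain subgroup of $G$, the core, is trivial. The method is to lift every autoequivalence to $A$. The hypothesis always holds for cyclic $G$. For complex varieties of dimension at most four it is necessary as well as sufficient for lifting.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the bounded derived category of a smooth projective variety $X$ over an algebraically closed field $k$, and $\Aut D(X)$ for its group of exact $k$-linear autoequivalences. Automorphisms, line bundles and shifts generate the subgroup of \emph{standard} autoequivalences. The whole group acts on the numerical Grothendieck group, preserving the Euler form:
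\[
\rho\colon \Aut D(X)\to O(N(X)).
\]

All autoequivalences are standard if $\omega_X$ or its dual is ample \cite{BO}. Abelian varieties have many others \cite{Muk}, and their group was described by Orlov \cite{Orl}. For a complex bielliptic surface, Potter \cite{Pot} proved that $\ker\rho$ consists of standard autoequivalences and that $\im\rho$ has index $2$ or $4$ in an explicit group of isometries. Tochitani \cite{Toc} has since found generators, and the image of $\rho$, for bielliptic surfaces in every characteristic. These proofs use moduli of sheaves on surfaces and a lattice of rank four. Here we treat the analogues of bielliptic surfaces in arbitrary dimension.

A \emph{hyperelliptic variety} is a quotient $\pi\colon A\to X=A/G$ of an abelian variety by a finite group which acts freely and contains no non-trivial translation. Bielliptic surfaces are of this form with $G$ cyclic. For $g\in G$ write $g(x)=\sigma_g(x)+t_g$, with $\sigma_g$ a group automorphism. A subgroup $H\subset G$ acts by translations on $A/I(H)$, where
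\[
I(H)=\sum_{h\in H}\im(\sigma_h-1).
\]
The \emph{core} of $X$ is the largest subgroup $H\subset G$ which acts trivially on both $H^0(A,\omega_A)$ and $A/I(H)$; see Section \ref{sec:hyp}.

A \emph{lift} of $\Phi\in\Aut D(X)$ is an element $\Psi\in\Aut D(A)$ such that $\pi_*\Psi\cong\Phi\pi_*$. Every autoequivalence of $D(A)$ has a shifted sheaf as its kernel. Let $\cN_0$ consist of those for which this sheaf admits a linearization for the graph $\Gamma_\mu\subset G\times G$ of some $\mu\in\Aut G$. Put $\bA=A\times\hat A$ and let $U(A)$ be the image of Orlov's homomorphism $\gamma\colon\Aut D(A)\to\Aut\bA$. In characteristic zero this is the group of isometric automorphisms of $\bA$ \cite[Theorem 4.14]{Orl}. The map $\gamma$ embeds $G$ in $U(A)$, and we denote its normalizer there by $U_G$. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $X=A/G$ be a hyperelliptic variety with trivial core, over an algebraically closed field of any characteristic. Then every autoequivalence of $D(X)$ has a lift, and there are exact sequences
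\begin{gather}
1\to\Hom(G,k^*)\to\Aut D(X)\to\cN_0/G\to1,\label{eq:one}\\
1\to(A^G\ltimes\Pic^\tau X)\times\Z\to\Aut D(X)\xrightarrow{\ \theta\ }U_G/G,\label{eq:two}\\
1\to(\Aut_{\mathrm{num}}X\ltimes\Pic^\tau X)\times2\Z\to\Aut D(X)\xrightarrow{\ \rho\ }O(N(X)).\label{eq:three}
\end{gather}
The map $\theta$ applies $\gamma$ to a lift. Its image has finite index, at most $|H^1(G,\bA)|\cdot|H^2(G,k^*)|$.
\end{theorem}

Here $\Z$ is the group of shifts, $\Pic^\tau X$ is the group of numerically trivial line bundles, and $\Aut_{\mathrm{num}}X$ is the group of automorphisms acting trivially on $N(X)$. The group $A^G$ of points fixed by all $\sigma_g$ acts on $X$ by translations. For a bielliptic surface, \eqref{eq:three} is Potter's description of $\ker\rho$. Every finite solvable group occurs as $G$ in the theorem (Example \ref{ex:solvable}).

For a class of groups which includes the cyclic ones, no hypothesis is needed and the image of $\theta$ has a simple form. Let $\tau\in H^1(G,\bA)$ be the class of the cocycle $g\mapsto(t_g,0)$. The group $U_G$ acts on cocycles by $(u\cdot c)(g)=u(c(u^{-1}gu))$.

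\begin{theorem}\label{thm:cyclic}
Suppose that all Sylow subgroups of $G$ are cyclic. Then the core is trivial and
\[
\im\theta=\{u\in U_G\mid u\cdot\tau=\tau\}/G.
\]
\end{theorem}

The hypothesis of Theorem \ref{thm:main} cannot be dropped, and in low dimension it cannot be weakened.

\begin{theorem}\label{thm:sharp}
For a complex hyperelliptic variety $X$ of dimension at most $4$, the following are equivalent.
\begin{enumerate}
\item[(a)] The core is trivial.
\item[(b)] Every autoequivalence of $D(X)$ has a lift.
\item[(c)] Every autoequivalence takes skyscraper sheaves to shifted sheaves.
\end{enumerate}
If $\dim X=3$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] $H^1(X,\cO_X)\ne0$.
\item[(e)] Every element of $\ker\rho$ is standard.
\end{enumerate}
\end{theorem}

When the core is non-trivial we determine only the subgroup of autoequivalences which have a lift (Remark \ref{rem:general}). We do not know whether (b) implies (a) in dimension five or more.

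Equivalences lift to canonical covers by Bridgeland and Maciocia \cite{BM}. This is enough for complex bielliptic surfaces, but in higher dimension the canonical cover need not be abelian. The lifting theorems of Lombardi and Popa \cite{LP} and of Krug and Sosna \cite{KS} apply to other covers, provided that the equivalence is compatible with them. Yoshida \cite{Yos} lifts a power of an autoequivalence through a tower of cyclic covers when the Albanese map is finite. Our task is to prove compatibility with $\pi$ for every autoequivalence. We adapt to non-invertible functors an argument from the proof of \cite[Theorem 2.10]{Orl}: a non-empty open subset of an abelian variety which is closed under addition is the whole variety. The passage from lifts to exact sequences follows the pattern of Ploog \cite{Plo} and Magni \cite{Mag}.

Section \ref{sec:prelim} collects facts on hyperelliptic varieties, \'etale covers and abelian varieties. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, Theorem \ref{thm:cyclic} in Section \ref{sec:cyclic} and Theorem \ref{thm:sharp} in Section \ref{sec:twists}.

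\section{Preliminaries}\label{sec:prelim}

Points are closed, and functors are derived unless we say otherwise. Two integral functors are called isomorphic if their kernels are.

\subsection{Hyperelliptic varieties}\label{sec:hyp}

The cover $\pi$ is determined by $X$.

\begin{lemma}\label{lem:unique}
If $X=A/G=B/G'$ are two presentations of a hyperelliptic variety, then $A\cong B$ over $X$.
\end{lemma}

\begin{proof}
A connected component $W$ of $A\times_XB$ is Galois over $X$, say with group $H$. By the Serre--Lang theorem \cite[\S18]{Mum}, $W$ is an abelian variety and $W\to A$ is an isogeny for a suitable origin. So the Galois group of $W\to A$ consists of translations. Conversely, a translation in $H$ induces a translation of $A$ lying in $G$, which must be trivial. Hence $A$ is the quotient of $W$ by all the translations in $H$. The same is true of $B$.
\end{proof}

Let $G_1\subset G$ be the kernel of the action on $H^0(A,\omega_A)$. For $i\ge1$ let $G_{i+1}$ be the kernel of the action of $G_i$ on $A/I(G_i)$. These groups form a decreasing chain of normal subgroups of $G$. If $H\subset G_1$ acts trivially on $A/I(H)$, then $H\subset G_i$ for all $i$ by induction. Thus the core exists, and equals $G_i$ for large $i$. This chain is a version of Calabi's reduction of flat manifolds; see \cite{BDN} for the related description of the Albanese map. Put $X_i=A/G_i$, with projection $p_i\colon X_i\to X$.

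\begin{lemma}\label{lem:tower}
The bundle $p_{1*}\cO_{X_1}$ is a direct sum of powers of $\omega_X$. For each $i\ge1$ there is a morphism $f_i\colon X_i\to C_i$ to an abelian variety such that $p_{i+1*}\cO_{X_{i+1}}$ is an iterated extension of bundles $p_{i*}f_i^*L$ with $L\in\Pic^0C_i$.
\end{lemma}

\begin{proof}
The group $G/G_1$ acts on a generator of the trivial bundle $\omega_{X_1}$ by a faithful character. So it is cyclic of order invertible in $k$, and the eigensheaves of $p_{1*}\cO_{X_1}$ are the powers of $\omega_X$.

The group $K=G_i/G_{i+1}$ acts faithfully by translations on $C=A/I(G_i)$. Put $C_i=C/K$. The map $X_{i+1}\to C$ is $K$-equivariant, so $X_{i+1}\to X_i$ is the base change of $\varphi\colon C\to C_i$ along a morphism $f_i$. As $K$ is abelian, its regular representation has a filtration with one-dimensional quotients. Therefore $\varphi_*\cO_C$ is an iterated extension of torsion line bundles. On an abelian variety these lie in $\Pic^0$.
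\end{proof}

\begin{example}\label{ex:solvable}
Let $k=\C$ and let $G$ be a finite solvable group with derived series $G^{(i)}$. Choose an abelian variety $V_i$ on which $G^{(i)}/G^{(i+1)}$ acts faithfully by translations. Let $A_i$ be the variety of $G^{(i)}$-equivariant maps $G\to V_i$, with $G$ acting by right multiplication on the source. Put $A=E^{|G|}\times\prod A_i$, where $E$ is an elliptic curve and $G$ permutes its copies regularly. The first factor ensures that $G$ contains no non-trivial translation.

Given $1\ne H\subset G$, take the largest $i$ with $H\subset G^{(i)}$. Evaluation at $1$ is an $H$-equivariant surjection $A\to V_i$, and $H$ acts non-trivially by translations on $V_i$. So $H$ has no fixed point in $A$ and acts non-trivially on $A/I(H)$. Hence $A/G$ is hyperelliptic with trivial core.
\end{example}

\subsection{Fourier--Mukai transforms and \'etale covers}

We use the following facts about smooth projective varieties. An equivalence is an integral functor with a unique kernel \cite[Theorem 5.14]{Huy}. An integral functor which is bijective on all the spaces $\Hom^*(\cO_x,\cO_y)$ is fully faithful \cite[Propositions 1.49 and 3.17]{Huy}. An autoequivalence taking every skyscraper sheaf to a shifted skyscraper sheaf is standard \cite[Corollary 5.23]{Huy}; the shift is constant by the next lemma.

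\begin{lemma}\label{lem:family}
Let $S$ and $Y$ be smooth projective varieties and let $\cK\in D(S\times Y)$. The set of $s\in S$ for which $\cK_s$ is a sheaf of finite length is open. If $\cK_s\cong\cO_{f(s)}$ for all $s$, then $f\colon S\to Y$ is a morphism.
\end{lemma}

\begin{proof}
The set over which the support of $\cK$ has finite fibres is open. For $s$ in this set, $\cK_s$ is a sheaf exactly when $R\Gamma(\cK_s)$ is concentrated in degree zero. This is an open condition on the derived fibres of the perfect complex $\pr_{S*}\cK$.

In the second case $\cK$ is a sheaf, its schematic support $W$ is finite over $S$, and $\pr_{S*}\cK$ is a line bundle. The algebra $\pr_{S*}\cO_W$ acts faithfully on this line bundle, so $W\to S$ is an isomorphism.
\end{proof}

Let a finite group $K$ act freely on a smooth projective variety $V$, with quotient $p\colon V\to W$. Then $p^*$ is both left and right adjoint to $p_*$, and
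\begin{equation}\label{eq:galois}
p^*p_*\cong\bigoplus_{g\in K}g_*,\qquad
\Hom^*(p_*F,p_*F')=\bigoplus_{g\in K}\Hom^*(g_*F,F').
\end{equation}
The map induced by $p_*$ on morphisms is the inclusion of the summand $g=1$. This holds in every characteristic, as does the following form of descent (compare \cite{BM,Plo,KS}).

\begin{lemma}\label{lem:descent}
Suppose that the kernel of $\Psi\in\Aut D(V)$ is a shifted sheaf $\cQ$, linearized for the graph of some $\mu\in\Aut K$. Then there is $\Phi\in\Aut D(W)$ with $\Phi p_*\cong p_*\Psi$.
\end{lemma}

\begin{proof}
The shifted sheaf $(1\times p)_*\cQ$ on $V\times W$ is $K$-linearized, so it equals $(p\times1)^*\cP$ for some $\cP$. The functor $\Phi$ with kernel $\cP$ satisfies $\Phi p_*\cong p_*\Psi$. Since $\Psi g_*\cong\mu(g)_*\Psi$, formula \eqref{eq:galois} gives
\[
\Hom^*(p_*\Psi\cO_v,p_*\Psi\cO_{v'})=\bigoplus_g\Hom^*(\cO_{\mu^{-1}(g)v},\cO_{v'}).
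\]
This vanishes if $p(v)\ne p(v')$. If $v=v'$, only $g=1$ contributes, so $p_*\Psi$ is bijective on $\Hom^*(\cO_v,\cO_v)$, as is $p_*$. Thus $\Phi$ is fully faithful. Its image is admissible and contains $p_*D(V)$, whose right orthogonal is zero. Hence $\Phi$ is an equivalence.
\end{proof}

\subsection{Autoequivalences of abelian varieties}

We identify a point $z=(a,L)\in\bA$ with the autoequivalence $F\mapsto t_{a*}(L\otimes F)$, where $t_a$ is translation by $a$. These functors form an algebraic family, and composition corresponds to addition.

\begin{theorem}[{\cite[Theorem 2.10, Corollary 2.13, Propositions 3.2 and 3.3]{Orl}}]\label{thm:orlov}
Let $A$ and $B$ be abelian varieties and let $\Psi\colon D(B)\to D(A)$ be an equivalence. Its kernel is a shifted sheaf, and $z\mapsto\Psi z\Psi^{-1}$ is an isomorphism of abelian varieties $\gamma(\Psi)\colon B\times\hat B\to A\times\hat A$. For $B=A$, the homomorphism $\gamma$ has kernel $\bA\times\Z$.
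\end{theorem}

It follows that $\Psi(\cO_b)$ is a shifted sheaf for every $b$. Indeed this holds for some $b$ by generic flatness, and the other $\Psi(\cO_{b'})$ are its translates under $\bA$. For $g\in G$ we write $\bar g=\gamma(g_*)$, so that $\bar g(a,L)=(\sigma_ga,\sigma_{g*}L)$.

\begin{lemma}\label{lem:translates}
Let $F,F'\in D(A)$ be non-zero.
\begin{enumerate}
\item[(i)] There is $z\in\bA$ with $\Hom^*(F',zF)\ne0$.
\item[(ii)] For $1\ne g\in G$ there is $w\in\im(\bar g-1)$ with $wF\not\cong F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $a$ so that the supports of $F'$ and $t_{a*}F$ meet. Then $F'^\vee\otimes t_{a*}F$ is non-zero, and so is its Fourier transform \cite{Muk}. Hence its twist by some $L\in\hat A$ has non-zero cohomology.

(ii) We have $\im(\bar g-1)=I\times J$, where $I=\im(\sigma_g-1)\ne0$ and $J=\im(\sigma_g^*-1)$. The sum of the distinct powers of $\sigma_g$ kills $I$. So $\sigma_g$ has finitely many fixed points on $I$, and $\sigma_g-1$ is an isogeny of $I$. As the restriction $\hat A\to\hat I$ is surjective, so is $J\to\hat I$.

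Suppose that $F$ is invariant under $I\times J$. Then so are its cohomology sheaves. The ordinary restriction of one of them to a suitable coset of $I$ gives a non-zero sheaf on $I$ which is invariant under $I\times\hat I$. Translation invariance makes it locally free, of rank $r>0$ say. Taking determinants shows that $r$ kills $\hat I$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first construct lifts and then compute the kernels and images. To keep source and target apart, we consider an equivalence $\Phi\colon D(Y)\to D(X)$ with $Y$ smooth and projective. Let $\cP$ be its kernel and put $E_y=\Phi(\cO_y)$. Let $\cA\subset D(X)$ be the essential image of the category of sheaves of finite length on $Y$. It is the extension closure of the $E_y$, and it is closed under direct summands.

\begin{lemma}\label{lem:monoid}
Let $C$ be an abelian variety and let $T_c$, for $c\in C$, be the endofunctors of $D(X)$ defined by the fibres of an object of $D(C\times X\times X)$. Suppose that $T_{c+c'}$ is a direct summand of $T_cT_{c'}$ for all $c,c'$. If $T_0$ preserves $\cA$, then so does every $T_c$.
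\end{lemma}

\begin{proof}
By Lemma \ref{lem:family}, the pairs $(c,y)$ for which $\Phi^{-1}T_c(E_y)$ is not a sheaf of finite length form a closed subset of $C\times Y$. As $Y$ is proper, the set $\Omega$ of those $c$ for which $T_c$ preserves $\cA$ is open. By hypothesis it is non-empty and closed under addition. For any $c\in C$ the open sets $\Omega$ and $c-\Omega$ meet, so $c\in\Omega$.
\end{proof}

The next proposition is the only place where the core enters.

\begin{proposition}\label{prop:core}
If the core is trivial, then $\pi_*\pi^*$ preserves $\cA$.
\end{proposition}

\begin{proof}
We show by induction that tensoring with $p_{i*}\cO_{X_i}$ preserves $\cA$. This suffices, as $p_i=\pi$ for large $i$. Since $\Phi$ commutes with Serre functors and $\dim X=\dim Y$, we have $E_y\otimes\omega_X\cong E_y$. The case $i=1$ follows from Lemma \ref{lem:tower}.

For the inductive step put $T_L=p_{i*}f_i^*L\otimes(-)$, where $L\in\Pic^0C_i$. By the projection formula and \eqref{eq:galois}, the bundle
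\[
p_{i*}f_i^*L\otimes p_{i*}f_i^*L'\cong p_{i*}(f_i^*L\otimes p_i^*p_{i*}f_i^*L')
\]
has $p_{i*}f_i^*(L\otimes L')$ as a direct summand. So all $T_L$ preserve $\cA$ by Lemma \ref{lem:monoid}. As $\cA$ is closed under extensions, Lemma \ref{lem:tower} gives the claim for $i+1$.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose that $\pi_*\pi^*$ preserves $\cA$. Then there are a presentation $q\colon B\to Y=B/G$ of $Y$ as a hyperelliptic variety and an equivalence $\Psi\colon D(B)\to D(A)$ with $\pi_*\Psi\cong\Phi q_*$. The kernel of $\Psi$ is a shifted sheaf, linearized for the diagonal action of $G$.
\end{proposition}

\begin{proof}
We construct $B$ as the space of simple objects of the category
\[
\cB=\{F\in D(A)\mid\pi_*F\in\cA\}.
\]
By hypothesis $\pi^*\cA\subset\cB$.

\emph{Step 1: $\cB$ is an abelian category of finite length.}
We induce a t-structure along $\pi$, in the manner of \cite{Pol}. Let $\cT_X$ be the image under $\Phi$ of the complexes with finite support. It has a bounded t-structure with heart $\cA$, for which $\pi_*\pi^*$ is t-exact. Let $\cT$, $\cT^{\le0}$ and $\cT^{\ge1}$ be the preimages of $\cT_X$, $\cT_X^{\le0}$ and $\cT_X^{\ge1}$ under $\pi_*$. As $\pi_*$ is faithful, $\Hom(\cT^{\le0},\cT^{\ge1})=0$.

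For $F\in\cT$, pulling back the truncation triangle of $\pi_*F$ gives a distinguished triangle
\[
F'\to\pi^*\pi_*F\to F''\to F'[1],\qquad F'\in\cT^{\le0},\quad F''\in\cT^{\ge1}.
\]
The object $F$ is the image of an idempotent of the middle term. This idempotent extends uniquely to an endomorphism of the triangle \cite[Proposition 1.1.9]{BBD}, which is idempotent by uniqueness. Idempotents split in $D(A)$, and a direct summand of a distinguished triangle is distinguished \cite[Proposition 1.2.3]{Nee}. So $F$ has a truncation triangle, and $\cB$ is the heart of a t-structure on $\cT$. The functor $\pi_*\colon\cB\to\cA$ is exact and faithful, so objects of $\cB$ have finite length.

\emph{Step 2: $G$ and $\bA$ preserve $\cB$.}
For $G$ this is clear. For $z\in\bA$ put $T_z=\pi_*z\pi^*$. By \eqref{eq:galois}, $T_{z+w}$ is a direct summand of $T_zT_w$. Hence every $T_z$ preserves $\cA$ by Lemma \ref{lem:monoid}. If $F\in\cB$, then $\pi_*zF$ is a direct summand of $T_z\pi_*F$, so $zF\in\cB$. In particular both groups permute the simple objects of $\cB$.

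\emph{Step 3: if $F\in\cB$ is simple, then $\pi_*F\cong E_y$ for some $y$, and the objects $g_*F$ are pairwise non-isomorphic. Every $y$ occurs.}
For $g\ne1$ the set
\[
Z_g=\{z\in\bA\mid\Hom(g_*zF,zF)\ne0\}
\]
is closed by semicontinuity. By Schur's lemma it consists of those $z$ with $g_*zF\cong zF$. If $Z_g=\bA$, then $g_*F\cong F$, and hence $(\bar gz)F\cong g_*zF\cong zF$ for all $z$. This contradicts Lemma \ref{lem:translates}(ii). So we can choose $z$ outside all the $Z_g$.

By \eqref{eq:galois} we then have $\End(\pi_*zF)=k$. A sheaf of finite length with only scalar endomorphisms has length one, so $\Phi^{-1}\pi_*zF$ has length one. This length is an Euler characteristic, and is therefore independent of $z$. Thus $\pi_*F\cong E_y$ for some $y$. Applying \eqref{eq:galois} again gives $\Hom(g_*F,F)=0$ for $g\ne1$.

Given any $y$, let $F$ be a simple quotient of $\pi^*E_y$. Adjunction gives a non-zero map $E_y\to\pi_*F\cong E_{y'}$, so $y'=y$.

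\emph{Step 4: construction of $B$ and $\Psi$.}
Put $\cP'=(1\times\pi)^*\cP$. By Step 3 its fibre $\pi^*E_y$ is a sum of $|G|$ distinct simple objects of $\cB$, permuted simply transitively by $G$. So $\pi^*E_y$ has no negative self-extensions, and its endomorphism algebra is $k^{|G|}$. Since $Y$ is reduced, cohomology and base change shows that $\pr_{Y*}R\mathcal{H}om(\cP',\cP')$ has no negative cohomology, and that its zeroth cohomology $\cE$ is a locally free sheaf of algebras with fibres $\End(\pi^*E_y)$. Thus $\cE$ is commutative and \'etale. The group $G$ acts on it through the natural linearization of $\cP'$, and
\[
q\colon B=\Spec_Y\cE\to Y
\]
is a $G$-torsor. Its points over $y$ are the simple summands of $\pi^*E_y$.

The endomorphism algebra of $(q\times\pi)^*\cP$ is $H^0(B,q^*\cE)=H^0(B\times_YB,\cO)$. Let $e$ be the characteristic function of the diagonal in $B\times_YB$, and let $\cQ\in D(B\times A)$ be the image of this idempotent. The fibre $\cQ_b$ is the simple summand indexed by $b$. The projection $(q\times\pi)^*\cP\to\cQ$ is adjoint to a morphism
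\begin{equation}\label{eq:kernel}
(q\times1)^*\cP\to(1\times\pi)_*\cQ.
\end{equation}
Over each $b$ this is a non-zero map $E_{q(b)}\to\pi_*\cQ_b\cong E_{q(b)}$, so \eqref{eq:kernel} is an isomorphism. In other words, the functor $\Psi\colon D(B)\to D(A)$ with kernel $\cQ$ satisfies $\pi_*\Psi\cong\Phi q_*$.

\emph{Step 5: $\Psi$ is an equivalence.}
If $q(b)\ne q(b')$, then $\Hom^*(\cQ_b,\cQ_{b'})=0$ because $\pi_*$ is faithful. The composite
\[
\Hom^*(\cO_b,\cO_b)\xrightarrow{\Psi}\Hom^*(\cQ_b,\cQ_b)\xrightarrow{\pi_*}\bigoplus_g\Hom^*(g_*\cQ_b,\cQ_b)
\]
is induced by $\Phi q_*$, so it is bijective as $q$ is \'etale. Hence the first arrow is bijective and the summands with $g\ne1$ vanish. The $g_*\cQ_b$ are exactly the $\cQ_{b'}$ with $q(b')=q(b)$, so $\Psi$ is fully faithful. Its image is admissible. By Serre duality and the triviality of $\omega_A$, the image is a factor in an orthogonal decomposition of $D(A)$. As $A$ is connected, $\Psi$ is an equivalence and $B$ is connected.

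\emph{Step 6: $B$ is an abelian variety.}
By Step 3, every simple object of $\cB$ is one of the $\cQ_b$. So Step 2 gives an action of $\bA$ on the points of $B$ with $\Psi^{-1}z\Psi(\cO_b)\cong\cO_{z\cdot b}$. It is algebraic by Lemma \ref{lem:family}. It is transitive by Lemma \ref{lem:translates}(i), since distinct $\cQ_b$ are orthogonal. The smooth variety $B$ is therefore the quotient of $\bA$ by a subgroup scheme.

Now $\cQ$ is a shifted sheaf by Theorem \ref{thm:orlov}, and so is $\cP$ by \eqref{eq:kernel}. The idempotent $e$ is invariant under the diagonal action of $G$, so $\cQ$ inherits a linearization. In particular $\Psi g_*\Psi^{-1}\cong g_*$. If $g$ is a translation of $B$, then by Theorem \ref{thm:orlov} it is a translation of $A$, so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi\in\Aut D(X)$. Apply Propositions \ref{prop:core} and \ref{prop:lift} with $Y=X$, and identify $B$ with $A$ over $X$ by Lemma \ref{lem:unique}. The two actions of $G$ on $A$ then differ by an automorphism of $G$. So $\Phi$ has a lift $\Psi\in\cN_0$.

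\emph{The first sequence.} If $\Psi'$ is another lift, then applying $\pi^*$ gives $\bigoplus g_*\Psi\cong\bigoplus g_*\Psi'$. Kernels of equivalences have only scalar endomorphisms. By the Krull--Schmidt theorem, the lifts of $\Phi$ are therefore exactly the $g_*\Psi$, and all of these lie in $\cN_0$. Conversely, every element of $\cN_0$ is a lift by Lemma \ref{lem:descent}. Since $\Psi g_*$ is also a lift of $\Phi$, the functor $\Psi$ lies in the normalizer $\cN$ of $G$ in $\Aut D(A)$. Lifts are compatible with composites and inverses, so $\cN_0$ is a subgroup of $\cN$ and we obtain a surjection $\Aut D(X)\to\cN_0/G$.

An element of its kernel fixes every skyscraper sheaf, so it is $M\otimes(-)$ for a line bundle $M$. This functor has the lift $\pi^*M\otimes(-)$, which lies in $G$ exactly when $\pi^*M$ is trivial. Such $M$ correspond to the characters of $G$. This proves \eqref{eq:one}.

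\emph{The second sequence.} If $\theta(\Phi)=1$, then $\Phi$ has a lift $\Psi=(a,L)[m]$ in $\ker\gamma$. As $\Psi$ normalizes $G$ and $\gamma$ is injective on $G$, it commutes with $G$. So $a\in A^G$, and $t_a$ descends to an automorphism $f$ of $X$. We have $\Phi(\cO_x)\cong\cO_{f(x)}[m]$, hence $\Phi\cong f_*(M\otimes-)[m]$ for some $M$. The lift $t_{a*}(\pi^*M\otimes-)[m]$ agrees with $\Psi$ on skyscraper sheaves, so it equals $\Psi$. Thus $\pi^*M\cong L$ and $M\in\Pic^\tau X$. Conversely, all such functors lie in $\ker\theta$, because $\Pic^\tau A=\Pic^0A$. The map $A^G\to\Aut X$ is injective since $G$ contains no non-trivial translation. This proves \eqref{eq:two}.

\emph{The third sequence.} Each $\Phi(\cO_{\pi(a)})\cong\pi_*\Psi(\cO_a)$ is a shifted sheaf $F[m]$. If $\rho(\Phi)=1$, then the Hilbert polynomial of $F$ is the constant $(-1)^m$. So $m$ is even and $F$ is a skyscraper sheaf. Hence $\Phi\cong M\otimes f_*(-)[m]$ is standard. Evaluating on $\cO_X$ shows that $M$ is numerically trivial. Numerically trivial line bundles and even shifts act trivially on $N(X)$, and \eqref{eq:three} follows.

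\emph{The index.} The image of $\theta$ is $\gamma(\cN_0)/G$. The groups $H^1(G,\bA)$ and $H^2(G,k^*)$ are finite, because their coefficients are divisible with finite $|G|$-torsion. We show that they bound the indices of $\gamma(\cN)\subset U_G$ and $\cN_0\subset\cN$ respectively.

By Theorem \ref{thm:orlov}, the subgroups of $\Aut D(A)$ which $\gamma$ maps isomorphically onto $\gamma(G)$ are the groups
\[
\Sigma(c)=\{c(g)\circ\sigma_{g*}\mid g\in G\},\qquad c\in Z^1(G,\bA).
\]
Two of them are conjugate under $\ker\gamma$ exactly when the cocycles are cohomologous, and $G$ itself has class $\tau$. So conjugation defines an action of $U_G$ on the set $H^1(G,\bA)$ in which $\tau$ has stabilizer $\gamma(\cN)$. This gives the first bound. We record the action for later use. If $\gamma(\Psi)=u\in U_G$ and $\Psi\Sigma(0)\Psi^{-1}=\Sigma(\varepsilon_\Psi)$, then $\Psi\Sigma(c)\Psi^{-1}=\Sigma(u\cdot c+\varepsilon_\Psi)$. Thus
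\begin{equation}\label{eq:affine}
u\in\gamma(\cN)\iff u\cdot\tau+[\varepsilon_\Psi]=\tau.
\end{equation}

Now let $\Psi\in\cN$ have kernel $\cQ$ and induce $\mu\in\Aut G$. Choose isomorphisms $(g\times\mu(g))_*\cQ\cong\cQ$ for all $g$. As $\End\cQ=k$, their failure to form a linearization is a $2$-cocycle with values in $k^*$. Its class $o(\Psi)\in H^2(G,k^*)$ is trivial exactly when $\Psi\in\cN_0$. Convolving the isomorphisms chosen for $\Psi$ and for $\Psi'\in\cN$ gives
\[
o(\Psi'\Psi)=\mu^*o(\Psi')\cdot o(\Psi).
\]
So $o(\Psi_1)=o(\Psi_2)$ implies $\Psi_2\Psi_1^{-1}\in\cN_0$, which gives the second bound.
\end{proof}

\begin{remark}\label{rem:general}
Let $X$ be any hyperelliptic variety. If $\Phi$ has a lift, then $\pi_*\pi^*E_y\cong E_y^{\oplus|G|}$ by \eqref{eq:galois}. Together with Proposition \ref{prop:lift}, this shows that $\Phi$ has a lift if and only if $\pi_*\pi^*$ preserves $\cA$. Standard autoequivalences satisfy this condition. The proof above then shows that the three sequences and the index bound hold without any assumption on the core, if $\Aut D(X)$ is replaced by the subgroup of autoequivalences having a lift.
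\end{remark}

\section{Quotients by groups with cyclic Sylow subgroups}\label{sec:cyclic}

We begin with the core. The corresponding statement for flat manifolds appears in the work of Kionke and Raimbault \cite{KR}.

\begin{proposition}\label{prop:sylow}
If all Sylow subgroups of $G$ are cyclic, then the core is trivial.
\end{proposition}

\begin{proof}
Suppose that the core $H$ is non-trivial, and put $I=I(H)$. Then $t_h\in I$ for $h\in H$, giving a class $\xi\in H^1(H,I)$. The sum of the $\sigma_h$ kills $I$, so the group $I^H$ of invariants for the linear action is finite. Let $P=\langle g\rangle$ be a Sylow subgroup of $H$ for the smallest prime dividing $|H|$. By Burnside's transfer theorem it has a normal complement $R$. Put $m=|R|$ and $e=\sum_{r\in R}\sigma_r$. Then $e$ commutes with the linear action of $H$, and $e^2=me$.

On $J=e(I)$ the group $R$ acts trivially, so $J^P$ is finite. Hence $\sigma_g-1$ is surjective on $J$, and $H^1(P,J)=0$. On $J'=(m-e)(I)$ we have $e=0$, so $m$ kills $(J')^R$. By the inflation-restriction sequence, $m^2$ kills $H^1(H,J')$. Writing $m\xi=e\xi+(m-e)\xi$, we find $m^3\xi|_P=0$. As $m$ is prime to $|P|$, it follows that $\xi|_P=0$. So $t_g=x-\sigma_gx$ for some $x$, and $g$ fixes $x$. This contradicts the freeness of the action.
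\end{proof}

Next we control the correction term in \eqref{eq:affine}. In this lemma $G$ is arbitrary.

\begin{lemma}\label{lem:epsilon}
If $\gamma(\Psi)\in U_G$, then $[\varepsilon_\Psi]$ restricts to zero on every cyclic subgroup of $G$.
\end{lemma}

\begin{proof}
We must show that $\varepsilon_\Psi(g)\in\im(\bar g-1)$ for every $g$. For $w=(a,L)\in\bA$ let $\cK_{w,g}$ be the kernel of $w\circ\sigma_{g*}$. Then
\[
\cK_{w,g}\cong\pr_1^*\sigma_g^*L\otimes d^*\cO_a,\qquad d(x,y)=y-\sigma_gx.
\]
Its restriction to the diagonal is $\sigma_g^*L\otimes(1-\sigma_g)^*\cO_a$. By Serre duality and the projection formula, $\Hom^*(\cK_{w,g},\cO_\Delta)$ is non-zero exactly when $a$ lies in the support of $(1-\sigma_g)_*\sigma_g^*L$.

This is the case for $w=0$. We claim that it forces $w\in\im(\bar g-1)$. It clearly forces $a\in\im(\sigma_g-1)$. Let $A_0$ be the reduced identity component of $\ker(\sigma_g-1)$. If $L|_{A_0}$ is non-trivial, then already the direct image of $\sigma_g^*L$ on $A/A_0$ vanishes. So $L$ lies in the dual of $A/A_0$. This abelian subvariety of $\hat A$ contains $\im(\sigma_g^*-1)$ and has the same dimension, so the two are equal. This proves the claim.

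Conjugation by $\Psi$ is an autoequivalence of $D(A\times A)$ which fixes $\cO_\Delta$ \cite[\S1]{Orl}. For a suitable $h\in G$ it takes $\cK_{0,h}$ to $\cK_{\varepsilon_\Psi(g),g}$. Hence $\Hom^*(\cK_{\varepsilon_\Psi(g),g},\cO_\Delta)\ne0$, and the claim applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By Proposition \ref{prop:sylow}, Theorem \ref{thm:main} applies. A cohomology class of positive degree vanishes if it does so on all Sylow subgroups. Since $H^2(P,k^*)=0$ for cyclic $P$, we get $H^2(G,k^*)=0$ and so $\cN_0=\cN$. Likewise $[\varepsilon_\Psi]=0$ by Lemma \ref{lem:epsilon}. The theorem now follows from \eqref{eq:affine}.
\end{proof}

\begin{example}
Let $E$ and $F$ be abelian varieties, $t\in E$ a point of order $m$, and $\sigma$ a group automorphism of $F$ of order $m$ such that $\sigma-1$ is an isogeny. Let $G$ be generated by $(x,y)\mapsto(x+t,\sigma y)$ acting on $A=E\times F$. Every element of $U_G$ preserves $E\times\hat E$ and $F\times\hat F$, so it is a pair $(u,v)$, with $v\bar\sigma v^{-1}=\bar\sigma^r$ for some $r\in(\Z/m)^*$. Here $H^1(G,\bA)$ is the $m$-torsion of $E\times\hat E$. The pair therefore comes from an autoequivalence of $D(X)$ exactly when
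\[
u(t,0)=r\cdot(t,0).
\]
For instance, take $m=2$, $\sigma=-1$ and $F=(E')^s$, where $E$ and $E'$ are complex elliptic curves without complex multiplication. Then
\[
\im\theta\cong\Gamma_0(2)\times\mathrm{Sp}_{2s}(\Z)/\{\pm1\}.
\]
The case $s=1$ is a bielliptic surface.
\end{example}

\section{Spherical twists and hyperelliptic varieties}\label{sec:twists}

In this section $k=\C$. Suppose that the core $H$ is non-trivial. Put $V=A/H$ and $C=A/I(H)$. Since $H$ acts trivially on $C$, there is a smooth $G/H$-equivariant morphism $V\to C$. Each fibre $Z$ is the quotient of a coset of $I(H)$ by $H$. Let $W$ be the tangent space of $I(H)$ and put $d=\dim W>0$. Then $W^H=0$, and $H$ acts on $W$ with determinant one. Consequently
\begin{equation}\label{eq:fibre}
\omega_Z\cong\cO_Z,\qquad h^i(\cO_Z)=\dim(\Lambda^iW)^H,\qquad h^1(\cO_Z)=\chi(\cO_Z)=0.
\end{equation}
Serre duality excludes $d=1$. It also excludes $d=2$ and $d=4$, where it would give $\chi(\cO_Z)\ge2$.

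\begin{proposition}\label{prop:twist}
Suppose that $H\ne1$ and that $(\Lambda^iW)^H=0$ for $0<i<d$. Then some autoequivalence of $D(X)$ takes each skyscraper sheaf to a complex with two non-zero cohomology sheaves.
\end{proposition}

\begin{proof}
By \eqref{eq:fibre}, $\cO_Z$ is a spherical object of $D(Z)$. So the twist
\[
T(F)=\operatorname{Cone}\bigl(R\Gamma(Z,F)\otimes\cO_Z\to F\bigr)
\]
is an autoequivalence \cite{ST}. The kernel of $T[-1]$ is the ideal sheaf of the diagonal in $Z\times Z$.

Let $\Theta'$ be the endofunctor of $D(V)$ whose kernel is the ideal sheaf of the diagonal in $V\times_CV$. It restricts to $T[-1]$ on every fibre. A relative integral functor between smooth projective families is an equivalence if it is one on every fibre \cite[Proposition 2.15]{HLS}, so $\Theta'$ is an equivalence. Its kernel is linearized for the diagonal action of $G/H$. By Lemma \ref{lem:descent} there is $\Theta\in\Aut D(X)$ with $\Theta p_*\cong p_*\Theta'$, where $p\colon V\to X$.

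Let $v$ be a point of the fibre $j\colon Z\to V$, with ideal sheaf $\mathcal{I}_v\subset\cO_Z$. Then $T(\cO_v)=\mathcal{I}_v[1]$ and $R\Gamma(Z,\mathcal{I}_v)=\C[-d]$. So $T(\mathcal{I}_v)$ has cohomology $\mathcal{I}_v$ in degree $0$ and $\cO_Z$ in degree $d-1\ge2$. As $p\circ j$ is finite, $\Theta^2(\cO_{p(v)})\cong p_*j_*T(\mathcal{I}_v)[-1]$ has two non-zero cohomology sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} shows that (a) implies (b). If $\Psi$ lifts $\Phi$, then $\Phi(\cO_{\pi(a)})\cong\pi_*\Psi(\cO_a)$ is a shifted sheaf, so (b) implies (c). Suppose that (a) fails. As $d\le4$, we must have $d=3$. Then $h^2(\cO_Z)=h^1(\cO_Z)=0$, and (c) fails by Proposition \ref{prop:twist}.

Now let $\dim X=3$. If (a) fails, then $d=3$, so $Z=V$ is an \'etale cover of $X$ and (d) fails. By \eqref{eq:three}, (a) implies (e). It remains to show that (a) and (e) both fail when $h^1(\cO_X)=0$.

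In that case $G\ne1$ and $I(G)=A$. From $\chi(\cO_X)=0$ and $h^3(\cO_X)\le1$ we get $h^2(\cO_X)=0$ and $h^3(\cO_X)=1$. So $G$ acts trivially on $H^0(A,\omega_A)$, the core is $G$, and (a) fails. Moreover every line bundle $L$ on $X$ is spherical, and its twist satisfies $T_L(\cO_x)\cong L\otimes\mathcal{I}_x[1]$.

By \cite[Theorem 0.1]{OS}, the group $G$ is $(\Z/2)^2$ or dihedral of order $8$. A non-trivial character of $G$ gives a non-trivial torsion line bundle $L$. As $[L]=[\cO_X]$ in $N(X)$, the functor $T_L^{-1}T_{\cO_X}$ lies in $\ker\rho$. If it were standard, we would have $\mathcal{I}_x\cong L\otimes\mathcal{I}_{x'}$ for some points $x,x'$. Taking double duals would give $L\cong\cO_X$. Hence (e) fails.
\end{proof}

\end{document}
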